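\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\SNR}{{\rm SNR}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Square-Root Law for Stochastic Multiresonance in the Fermi-Pasta-Ulam Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many stochastic resonances a damped $\beta$-Fermi-Pasta-Ulam chain of $N$ masses
can display when one end is moved by a weak, slowly modulated signal. For a suitable damping and a
carrier above the phonon band, the signal to noise ratio of the energy, total or kinetic, is proved
to have of order $\sqrt N$ peaks, of any prescribed prominence, within one octave of noise
intensity. Their positions and shapes are found explicitly. The order $\sqrt N$ is optimal: for the
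kinetic energy no octave, at any temperature, contains more than a constant times $\sqrt N$
prominent peaks. The peaks are produced by the thermal stiffening of the springs, and their number
is limited by the fluctuations of the total energy.
\end{abstract}

\maketitle

Noise can make a periodic signal easier to detect at the output of a nonlinear system. This effect,
{\it stochastic resonance} \cite{benzi,review}, is normally recognized by one maximum of the signal
to noise ratio (SNR) as a function of the noise intensity. Its standard setting is a double well. It
also occurs in a single underdamped well, where the noise tunes the oscillation frequency, and there
it is described by linear response theory \cite{stocks,dykman}. Many maxima can be produced with
specially designed potentials \cite{vilar}.

Less is known about how many maxima an ordinary lattice can have. Miloshevich, Khomeriki and Ruffo
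\cite{mkr} simulated a boundary driven Fermi-Pasta-Ulam (FPU) chain of six masses and found three
peaks in the SNR of its energy. Using a semi-continuum approximation, they attributed two of them to
jumps between coexisting driven states. Other numerical studies found families of noise-tuned
resonances in arrays of monostable oscillators \cite{lindner}, an optimal temperature for
transmission along hard anharmonic chains \cite{reigada}, and resonant nucleation of breathers
\cite{cubero}. These works do not establish how the number of peaks depends on the length $N$ of the
chain. In this Letter we prove that, for weak signals, the FPU chain has arbitrarily many peaks, and
that their largest number per octave grows as $\sqrt N$. The tuning mechanism is that of
Refs.~\cite{stocks,lindner}, and the thermal renormalization of the FPU frequencies is well known
\cite{gershgorin}. What is new is control of the full nonlinear dynamics at the resolution of single
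modes, together with a matching upper bound.

With $r_n=u_n-u_{n-1}$ and $V(r)=r^2/2+r^4/4$, the model of Ref.~\cite{mkr} reads
\begin{gather}
\ddot u_n=V'(r_{n+1})-V'(r_n)-\sigma\dot u_n+\xi_n(t), \label{FPU}\\
\langle\xi_n(t)\xi_{n'}(0)\rangle=2D\delta(t)\delta_{nn'},\qquad n=1,\dots,N. \nonumber
\end{gather}
The noise is Gaussian and corresponds to the temperature $T=D/\sigma$. The boundary conditions are
\begin{equation}
u_0=A(1+m\cos Wt)\cos\Omega t,\qquad r_{N+1}=0,
\label{drive}
\end{equation}
with $0<m<1$; the amplitude range quoted in Ref.~\cite{mkr} corresponds to $m=1/6$. We assume
$2<\Omega\le3$ and $0<\sigma\le1$ throughout. The letter $C$ and the symbol $O(\cdot)$ stand for
numerical constants independent of all parameters.

The output $X$ is either the kinetic energy $K=\sum\dot u_n^2/2$ or the total energy
$E=K+\sum V(r_n)$. In the steady state its power spectrum has a continuous background $S_X(\omega)$
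and, at $\omega=W$, a line of weight $\pi s_X^2/2$. Here $s_X$ is the amplitude of the $W$ harmonic
of $\langle X(t)\rangle$, which is of order $A^2$. As usual for a weak and slow signal, we set
\begin{equation}
\SNR_X(D)=\lim_{W\to0}\lim_{A\to0}\frac{\pi s_X^2}{2A^4S_X(W)}.
\label{snr}
\end{equation}
We say that there are {\it $M$ peaks of prominence $\Delta$} if there are noise intensities
$d_0<d_1<\dots<d_{2M}$ such that the SNR at each $d_{2j-1}$ exceeds its values at both $d_{2j-2}$
and $d_{2j}$ by at least $\Delta$ decibels.

To state the results, put $L=2N+1$ and
\begin{equation}
c^2=\frac{1+\sqrt{1+12T}}2,\quad \theta_k=\frac{\pi k}L,\quad \omega_k=2c\cos\theta_k,
\label{modes}
\end{equation}
\begin{equation}
\Gamma_0=\frac{4c^2\sigma}{L}\sum_{k=1}^N
\frac{\omega_k^2\sin^2\theta_k}{(\omega_k^2-\Omega^2)^2+\sigma^2\Omega^2}.
\label{gamma0}
\end{equation}

{\it (I) Shape of the peaks.} Let $N\ge C$ and
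\begin{equation}
T\le\frac1N,\qquad \sigma\le\frac1{N\ln N},\qquad \delta\equiv\frac{T}{\sigma\sqrt N}\le1 .
\label{range}
\end{equation}
Then
\begin{equation}
\SNR_K=\frac{\pi m^2\Omega^4\sigma}{4ND^2}\,\Gamma_0^2\,[1+O(\delta)].
\label{shape}
\end{equation}
The same formula gives $\SNR_E$, with relative error $O(\delta+N^{-1/2}+\sqrt{\sigma/\Gamma_0})$.

{\it (II) Existence of order $\sqrt N$ peaks.} Fix $0<\kappa\le1/C$ and take
\begin{equation}
\Omega=2+\kappa^2/N,\qquad \sigma=(\kappa/N)^{3/2}.
\label{choice}
\end{equation}
For all sufficiently large $N$, both $\SNR_E$ and $\SNR_K$ have at least $\kappa\sqrt N/4$ peaks of
prominence $20\log_{10}(1/\kappa)-C$ within one octave of $D$. The points $d_{2j-1}$ can be taken
among
\begin{equation}
D_k=\frac\sigma3\,c_k^2(c_k^2-1),\qquad c_k=\frac{\Omega}{2\cos\theta_k}.
\label{positions}
\end{equation}

{\it (III) Optimality.} For every $N$, $\sigma$ and $\Omega$, if
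$D_-\le D\le D_+=(1+\epsilon)D_-$ and $\epsilon\le1/(C\sqrt N)$, then
\begin{equation}
\SNR_K(D)\le(1+C\epsilon\sqrt N)\max_\pm\SNR_K(D_\pm).
\label{three}
\end{equation}
Hence $\SNR_K$ has at most $C\sqrt N$ peaks of prominence 1 dB in any octave. On the whole axis
$D>0$ it has at most $C\sqrt N\ln(2N/\sigma)$ of them.

The derivation goes as follows. We first reduce $\SNR_K$ exactly to an equilibrium absorption
coefficient. We then evaluate this coefficient, pass from $K$ to $E$, and count the peaks. The upper
bound comes last.

It is convenient to use the variables $p_n=\dot u_n/\sqrt T$, $q_n=(u_n-u_0)/\sqrt T$ and
$x_n=cr_n/\sqrt T$, and the coupling $g=T/c^4\le T$. Let $H_2=x^2-1$, $H_3=x^3-3x$ and
$H_4=x^4-6x^2+3$ be the Hermite polynomials. Since $c^4-c^2=3T$, the ratio $E/T$ equals, up to a
constant,
\begin{equation}
\cH=\frac{|p|^2}2+\sum_nU(x_n),\qquad U=\frac{x^2}2+\frac g4H_4(x).
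\end{equation}
Without the drive, the invariant measure is $\mu\propto e^{-\cH}$ and the generator is
$\cL=\cL_0+\sigma\cS+g\cB$, where
\begin{gather}
\cL_0=c\sum_n[(p_n-p_{n-1})\partial_{x_n}-x_n\cD_n],\\
\cS=\Delta_p-p\cdot\nabla_p,\qquad \cB=-c\sum_nH_3(x_n)\cD_n. \nonumber
\end{gather}
Here $\cD_n=\partial_{p_n}-\partial_{p_{n-1}}$, and $p_0$ and $\partial_{p_0}$ are zero. The drive
adds the term $-v(t)\partial_{x_1}$, with $v=c\dot u_0/\sqrt T$. We write $\|\cdot\|$ for the norm of
$L^2(\mu)$, put $\|\phi\|_+^2=\|\phi\|^2+\|\nabla_p\phi\|^2$, and denote the dual norm by
$\|\cdot\|_-$. The resolvent $R_\omega F$ is the solution $\phi$ of zero mean of
$(i\omega-\cL)\phi=F-\mu(F)$. Integration by parts gives
\begin{equation}
\re\mu(\bar\phi F)=\sigma\|\nabla_p\phi\|^2 .
\label{dirichlet}
\end{equation}

We use two known facts about Langevin dynamics in a convex confining polynomial potential. First, if
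$\mu$ obeys a Poincar\'e inequality in $q$ with spectral gap $\lambda$, then for $\mu(F)=0$
\cite{clw}
\begin{equation}
\|e^{t\cL}F\|\le Ce^{-\nu t}\|F\|,\qquad \nu=\frac{\lambda\sigma}{C(\sqrt\lambda+\sigma)^2}.
\label{decay}
\end{equation}
As $V''\ge1$, we can take $\lambda=4\sin^2(\pi/2L)\ge4/L^2$ at every temperature. Second, if $F$ is
smooth with derivatives of polynomial growth, then $e^{t\cL}F-\mu(F)$ and all its derivatives decay
exponentially in polynomially weighted norms \cite{talay}. Thus $R_\omega$ preserves this class of
functions, which justifies the integrations by parts below.

Our basic estimate is
\begin{equation}
\|R_\omega F\|_+\le\frac C\sigma\|F\|_-\quad\text{if}\quad\sigma\le\max(|\omega|,1/N).
\label{resolvent}
\end{equation}
Its proof follows the hypocoercivity method of Refs.~\cite{dms,clw}; related resolvent bounds are
given in Ref.~\cite{schur}. Assume $\mu(F)=0$ and let $\phi=R_\omega F$. Let $\phi_j$ and $F_j$ be
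the averages over $p$ of $\nabla_p^j\phi$ and $\nabla_p^jF$. The Hermite expansion in $p$ shows that
$\|\phi-\phi_0\|$, $\|\phi_1\|$ and $\|\phi_2\|$ are at most $\|\nabla_p\phi\|$, and that
$\|F_0\|,\|F_1\|\le\sqrt2\|F\|_-$. With $\nabla_q^*$ the adjoint of $\nabla_q$ in $L^2(\mu)$, the
equation for $\phi$ implies
\begin{gather*}
i\omega\phi_0=F_0-\nabla_q^*\phi_1,\\
\nabla_q\phi_0=(i\omega+\sigma)\phi_1+\nabla_q^*\phi_2-F_1 .
\end{gather*}
Let $\psi(q)$ be the solution of zero mean of $(\omega^2+\nabla_q^*\nabla_q)\psi=\phi_0$, and put
$\Lambda^2=\omega^2+\lambda$. Then $\Lambda^2\|\psi\|$, $\Lambda\|\nabla_q\psi\|$ and
$\|\nabla_q^2\psi\|$ are at most $\|\phi_0\|$, the last by Bochner's identity and convexity. Insert
the two equations into
$\|\phi_0\|^2=\omega^2\mu(\bar\psi\phi_0)+\mu(\nabla_q\bar\psi\cdot\nabla_q\phi_0)$. Since
$\sigma\le3\Lambda/2$, we obtain $\|\phi\|_+\le C(\|\nabla_p\phi\|+\|F\|_-/\sigma)$. By
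\eqref{dirichlet}, also $\sigma\|\nabla_p\phi\|^2\le\|\phi\|_+\|F\|_-$, and \eqref{resolvent}
follows.

At fixed $N$, $\sigma$ and $T$, the limits in \eqref{snr} are given by ordinary response theory.
Indeed, in the frame of the driven end the drive is a force $-\ddot u_0-\sigma\dot u_0$ on each mass.
It perturbs $\cL^*$ by an operator of order $A$ from $\|\cdot\|$ to $\|\cdot\|_-$. By \eqref{decay}
and \eqref{dirichlet}, the resolvent on functions of zero mean is bounded from $\|\cdot\|_-$ to
$\|\cdot\|_+$ on a half plane reaching to the left of the imaginary axis. The Dyson series therefore
converges for small $A$, uniformly in $W$, and retains exponential decay. So the steady state is
analytic in $A$, and $S_X$ tends to its equilibrium value. The coefficients of the series are
continuous in $W$, so that for $W\to0$ the amplitude $a=A(1+m\cos Wt)$ may be frozen.

Take then $v=v_0\cos\Omega t$, with $v_0=ca\Omega/\sqrt T$. Let $[F]$ be the coefficient of $v_0^2$
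in the time average of $\langle F\rangle$, and define
\begin{equation}
f=U'(x_1),\quad h=R_\Omega f,\quad \Gamma=c^2\sigma\|\nabla_ph\|^2 .
\label{gamma}
\end{equation}
The adjoint $\cL^*$ is obtained from $\cL$ by reversing $p$. The steady density relative to $\mu$ is
thus $1+v_0\rho_1+\dots$, with $\rho_1=-\re\{e^{i\Omega t}h(x,-p)\}$. Averaging the balance
$d\langle\cH\rangle/dt=-v\langle f\rangle-\sigma(\langle|p|^2\rangle-N)$ over time and using
\eqref{dirichlet}, we find
\begin{equation}
[\,|p|^2]=\tfrac12\|\nabla_ph\|^2 .
\label{balance}
\end{equation}
The mean kinetic energy is raised by $a^2\Omega^2\Gamma/4\sigma$, which gives
$s_K=mA^2\Omega^2\Gamma/2\sigma$. The background is $S_X(0)=2\sigma\|\nabla_pR_0X\|^2$. From
$\cL\cH=-\sigma(|p|^2-N)$ we have $\nabla_pR_0|p|^2=p/\sigma$, and so $S_K(0)=NT^2/2\sigma$.
Therefore, at every temperature,
\begin{equation}
\SNR_K=\frac{\pi m^2\Omega^4\sigma}{4ND^2}\,\Gamma^2 .
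\label{exact}
\end{equation}

We next evaluate $\Gamma$ for $T\le1/N$. Let $\gamma$ be the standard Gaussian measure in $(x,p)$,
with $L^2$ norm $\|\cdot\|_\gamma$. The bound $H_4\ge-6$ and Jensen's inequality give
$d\mu/d\gamma\le e^{3gN/2}\le C$, so Gaussian norms control the Gibbs ones. The normal coordinates
\begin{align*}
X_k&=\frac2{\sqrt L}\sum_n(-1)^{n-1}\sin[(2n-1)\theta_k]\,x_n,\\
P_k&=\frac2{\sqrt L}\sum_n(-1)^{n-1}\sin(2n\theta_k)\,p_n
\end{align*}
are orthonormal for $1\le k\le N$. They obey $\cL_0X_k=\omega_kP_k$ and $\cL_0P_k=-\omega_kX_k$. The
harmonic equation $(i\Omega-\cL_0-\sigma\cS)\ell=x_1$ is solved by
\begin{equation}
\ell=\frac2{\sqrt L}\sum_{k=1}^N\sin\theta_k\,
\frac{(i\Omega+\sigma)X_k+\omega_kP_k}{\omega_k^2-\Omega^2+i\sigma\Omega}.
\label{ell}
\end{equation}
With $w=|\nabla_p\ell|$, Eq.~\eqref{gamma0} reads $\Gamma_0=c^2\sigma w^2$. We have $w\ge1/C$,
because the denominators are bounded and $(4/L)\sum\omega_k^2\sin^2\theta_k=c^2$. Also
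$\|\ell\|_\gamma\le Cw$: modes with $\omega_k\ge1$ can be compared term by term, and the others
contribute at most $C$. Subtracting the equations for $h$ and $\ell$,
\begin{equation}
h-\ell=gR_\Omega Y,\qquad Y=H_3(x_1)+\cB\ell .
\label{residual}
\end{equation}
Here $Y=\sum b_nH_3(x_n)$ with $|b|\le Cw$. A direct use of \eqref{resolvent} gives
\begin{equation}
\|h-\ell\|_+\le CwT/\sigma .
\label{crude}
\end{equation}
This is too weak to resolve a peak, since $T$ must change by about $\sigma$ to move a line by its own
width. We now gain a factor $\sqrt N$, under the conditions \eqref{range}, by two steps of averaging.
Estimating normal form corrections in the Gibbs measure is an idea taken from Ref.~\cite{mbc}.

Extend $X_k$, $P_k$ and $\omega_k$ to $1\le k\le2N$ and put $a_k=(X_k-iP_k)/\sqrt2$. The $a_k$ are
orthonormal in $L^2(\gamma)$. Their Wick products form an orthogonal basis, on which $-i\cL_0$ equals
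the sum of the frequencies $\omega_k$ of the factors. For a given $\omega$, let $\Pi_\epsilon$
project on the products whose total frequency is within $\epsilon$ of $\omega$. All polynomials below
have degree at most seven. On them, a normally ordered operator has norm at most $C$ times the
operator norm of its kernel.

Let $\partial_n=\partial_{x_n}$ and $\partial_n^\dagger=x_n-\partial_n$. Then
\begin{equation}
\cB=-c\sum_{j=0}^3\binom3j\sum_n(\partial_n^\dagger)^{3-j}\partial_n^j\cD_n ,
\label{wick}
\end{equation}
and the $j$th term turns $j+1$ phonons into $3-j$. Setting
$e_k(n)=\sqrt{2/L}\,(-1)^{n-1}\sin[(2n-1)\theta_k]$, we have $\partial_na_k=e_k(n)$ and
$c\cD_na_k=-i\omega_ke_k(n)$. After symmetrization, each kernel in \eqref{wick} is therefore a
constant, times the sum of the incoming frequencies, times
\[
\cM=\sum_{n=1}^Ne_{k_1}(n)e_{k_2}(n)e_{k_3}(n)e_{k_4}(n).
\]
The summand is even and $2L$-periodic in $2n-1$, and vanishes at $2n-1=L$. Hence $\cM$ is half of the
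sum over all odd residues modulo $2L$. It follows that $|\cM|\le C/N$, and that $\cM=0$ unless
\begin{equation}
\theta_{k_1}\pm\theta_{k_2}\pm\theta_{k_3}\pm\theta_{k_4}\equiv0\pmod\pi
\label{selection}
\end{equation}
for some choice of signs. Three indices thus leave at most $C$ choices for the fourth. As the
frequency is even in $\theta$, we absorb the signs by using angles $\alpha_i=\pm\theta_{k_i}$ on the
grid $(\pi/L)\mathbb Z$ modulo $2\pi$.

Put $\eta=N^{-1/4}$. If $\alpha_1+\alpha_2=\vartheta$ is fixed, the frequency of the pair is
$\pm B\cos(\alpha_1-\vartheta/2)$, with $B=4c|\cos(\vartheta/2)|$. It lies in a given interval of
length $4\eta$ for at most
\begin{equation}
C+CN\min(1,\sqrt{\eta/B})
\label{pairs}
\end{equation}
pairs. Summing over a third angle, the corresponding number of triples with a fixed sum is at most
$CN^2\sqrt\eta$. These counts give, for polynomials $G$,
\begin{equation}
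\|\cB G\|_\gamma\le C\sqrt N\|G\|_\gamma ,
\label{B1}
\end{equation}
and, when $G$ has degree at most three,
\begin{equation}
\begin{split}
\|\cB G\|_\gamma&\le C\|G\|_\gamma,\\
\|\Pi_\eta\cB\Pi_\eta G\|_\gamma&\le C\eta^{1/4}\|G\|_\gamma .
\end{split}
\label{B2}
\end{equation}
To see this, note that the $4\to0$ kernel has at most $CN^3$ entries of size $C/N$. Its norm is at
most $C\sqrt N$, and it annihilates polynomials of degree three or less. For the other kernels we use
Schur's test, which bounds the squared norm by the product of the largest row and column sums. By
\eqref{selection} this product is at most $C$. Between two projections $\Pi_\eta$, only entries that
change the frequency by at most $2\eta$ contribute. For the $1\to3$ and $3\to1$ kernels the two sums
are then at most $C/N$ and $CN\sqrt\eta$. For the $2\to2$ kernel the sum of the incoming frequencies
is at most $B+2\eta$ in modulus, where $B$ refers to the pair being summed over. By \eqref{pairs},
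both sums are then at most $C\sqrt\eta$. This proves \eqref{B1} and \eqref{B2}.

At $\omega=\Omega$ a finer count of triples is available. Consider
$\Sigma=\sum_{i=1}^3\cos\alpha_i$ as a function of $(\alpha_1,\alpha_2)$, at fixed
$\vartheta=\alpha_1+\alpha_2+\alpha_3$. At a critical point the three sines coincide, so the cosines
agree up to sign. The Hessian determinant $\sum_{i<j}\cos\alpha_i\cos\alpha_j$ then equals
$\Sigma^2/3$ or $-\Sigma^2$. For $\epsilon\le1/4$ the set $|2c\Sigma-\Omega|\le\epsilon$ lies in the
region $\Sigma\ge1/2$, where all critical points are thus nondegenerate. By the Morse lemma and
compactness in $\vartheta$, its area is at most $C\epsilon\ln(1/\epsilon)$. Its sections parallel to
the axes, and its projections on them, consist of boundedly many intervals. For such a set the number
of grid points differs from the area, measured in grid cells, by at most $CN$ \cite{davenport}. There
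are therefore at most $CN^2\epsilon\ln(1/\epsilon)+CN$ triples. Apply Schur's test to
$Y=\sum_n(\partial_n^\dagger)^3\partial_n(b\cdot x)$, whose kernel is $\cM$. With
$\epsilon_0=1/(N\ln N)$ we get
\begin{equation}
\|\Pi_{2^j\epsilon_0}Y\|_\gamma^2\le C\,2^jw^2/N,\qquad j=0,1,\dots,
\label{mass}
\end{equation}
the bound being trivial once $2^j\epsilon_0>1/4$.

Now we average. If $(i\omega-\cL_0)G=(1-\Pi_\epsilon)F$, then
\[
R_\omega F=G-\mu(G)+R_\omega(\Pi_\epsilon F+\sigma\cS G+g\cB G).
\]
Since $\|\cS G\|_\gamma$ and $\|G\|_+$ are at most $C\|G\|_\gamma$, Eq.~\eqref{resolvent} yields
\begin{equation}
\begin{split}
\|R_\omega F\|_+\le{}&\frac C\sigma\|\Pi_\epsilon F\|_\gamma+C\|G\|_\gamma\\
&+g\|R_\omega\cB G\|_+ .
\end{split}
\label{step}
\end{equation}
Choose first $\epsilon=\eta$, so that $\|G\|_\gamma\le\|F\|_\gamma/\eta$. By \eqref{B1} and
$\sigma+g\sqrt N\le2\eta^2$, every polynomial $F$ of degree at most five obeys
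\begin{equation}
\|R_\omega F\|_+\le\frac C\sigma\big(\|\Pi_\eta F\|_\gamma+\eta\|F\|_\gamma\big).
\label{coarse}
\end{equation}
Then use \eqref{step} with $\omega=\Omega$, $F=Y$ and $\epsilon=\epsilon_0$. Summing \eqref{mass}
over dyadic shells gives
\[
\|G\|_\gamma\le\frac{Cw}{\epsilon_0\sqrt N}=Cw\sqrt N\ln N\le\frac{Cw}{\sigma\sqrt N},
\]
while $\|(1-\Pi_\eta)G\|_\gamma\le Cw/\eta$. For the last term of \eqref{step},
Eqs.~\eqref{coarse} and \eqref{B2} give
\[
\|R_\Omega\cB G\|_+\le\frac C\sigma\Big(\eta^{1/4}\|G\|_\gamma+\frac w\eta\Big)
\le\frac{Cw\sqrt N}\sigma .
\]
As $g\le1/N$, all three terms of \eqref{step} are at most $Cw/(\sigma\sqrt N)$. By
\eqref{residual},
\begin{equation}
\|h-\ell\|_+\le C\delta w,\qquad \Gamma=\Gamma_0[1+O(\delta)].
\label{key}
\end{equation}
Together with \eqref{exact}, this proves \eqref{shape}.

To pass to the total energy, introduce $J=\sum H_4(x_n)$ and the virial
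$\cV=|p|^2-\sum x_nU'(x_n)$. From $xH_3=H_4+3H_2$ we have, up to a constant,
\begin{equation}
\cH=(\tfrac12+\zeta)|p|^2-\zeta\cV+(\tfrac14-\zeta)gJ,
\label{virial}
\end{equation}
where $\zeta=1/(2+6g)$. The kernel of $J$ is $\cM$, and $\|J\|_\gamma^2=24N$. At $\omega=0$ the count
of triples gives $\|\Pi_\eta J\|_\gamma^2\le CN\sqrt\eta$. By \eqref{coarse}, the function
$\Phi=R_0J$ satisfies
\begin{equation}
\|\Phi\|_+\le CN^{7/16}/\sigma .
\label{Phi}
\end{equation}
Moreover $\cV=\cL(q\cdot p+\sigma|q|^2/2)$, so $\|\nabla_pR_0\cV\|=\|q\|\le N$. Compared with
$\|\nabla_pR_0|p|^2\|=\sqrt N/\sigma$, both corrections in \eqref{virial} are small, and
\begin{equation}
S_E(0)=4S_K(0)\,[1+O(N^{-1/2})].
\label{background}
\end{equation}

For the signal we need $[\cV]$ and $[J]$. The time derivative of
$\langle\sum(u_n\dot u_n+\sigma u_n^2/2)\rangle$ is $\langle T\cV-u_0V'(r_1)\rangle$, and it averages
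to zero. Hence $|[\cV]|\le C\|f\|\|h\|\le Cw$.

To bound $[J]$, let $z=(x,p)$, and let $v_0y(t)$ be the periodic motion of the noiseless driven chain
with the term $g\cB$ removed. The steady state of that linear chain with noise is $\gamma$ translated
by $v_0y$. Comparing first order densities gives $y\cdot z=-\re\{e^{i\Omega t}\ell(x,-p)\}$, so
$|y|\le Cw$. Write $y_n$ for the $x_n$ component of $y$. The variable $\tilde z=z-v_0y$ has the
generator
\begin{equation}
\cL-cg\sum_n\{H_3(x_n+v_0y_n)-H_3(x_n)\}\cD_n ,
\label{moving}
\end{equation}
and the first order term of its density is
\[
\tilde\rho_1=\rho_1-y\cdot z-g\sum_ny_nH_3(x_n).
\]
By \eqref{key}, $\|\tilde\rho_1\|\le Cw$. Interpolating \eqref{decay} with the trivial $L^\infty$
bound shows that $R_\Omega$ has norm at most $C/\sigma$ in $L^4(\mu)$. The Gaussian $L^4$ and $L^2$
norms of cubic polynomials are comparable, so \eqref{residual} gives
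$\|\tilde\rho_1\|_{L^4}\le Cgw/\sigma\le C\sqrt Nw$. Consequently
$\|\tilde\rho_1\|_{L^{32/15}}\le CN^{1/16}w$. Apply \eqref{moving} to $\Phi$ and average over the
steady state and over time. At order $v_0^2$ this identifies $[J(\tilde z)]$ with the time average of
\[
-3cg\,\mu\Big(\sum_n\{\tilde\rho_1y_nH_2(x_n)+y_n^2x_n\}\cD_n\Phi\Big).
\]
By Minkowski's inequality, $(\sum y_n^2H_2(x_n)^2)^{1/2}$ has $L^{32}$ norm at most $Cw$. H\"older's
inequality and \eqref{Phi} then give $|[J(\tilde z)]|\le Cg\sqrt Nw^2/\sigma$. Going back from
$\tilde z$ to $z$ adds $\mu(\sum\{4\tilde\rho_1y_nH_3(x_n)+6y_n^2H_2(x_n)\})$, which is $O(w^2)$.
Since $gN\le1$ and $g\le\delta$, we conclude that $g|[J]|\le C\delta w^2$. Equations \eqref{balance}
and \eqref{virial} now give
\[
[\cH]=\tfrac12w^2\{1+O(\delta+1/w)\},
\]
which to this accuracy is twice $[K/T]$. With \eqref{background}, the proof of (I) is complete.

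We can now count the peaks. Choose the parameters \eqref{choice}, and label the noise intensity by the
angle $\theta$ defined through $\Omega=2c\cos\theta$. The intensity $D$ increases with $\theta$, and
$\theta=\theta_k$ corresponds to $D=D_k$. Let $\sqrt N\theta$ run from $\kappa/2$ to $\kappa$. Since
$3T\sim\kappa^2/N+\theta^2$ for large $N$, the intensity changes by a factor tending to $8/5$, less
than an octave. The conditions \eqref{range} hold, with $\delta\le\sqrt\kappa$. At $\theta=\theta_k$
the $k$th term of \eqref{gamma0} alone gives
\[
\frac{\Gamma_0}\sigma\ge\frac{4\sin^2\theta_k}{L\sigma^2}\ge\frac N{C\kappa}.
\]
Halfway between two such angles we use
$|\omega_k^2-\Omega^2|=4c^2|\sin(\theta_k-\theta)|\sin(\theta_k+\theta)$ and
$\sin(\theta_k+\theta)\ge\sin\theta_k\cos\theta$, and obtain
\[
\frac{\Gamma_0}\sigma\le\frac CN\sum_k(\theta_k-\theta)^{-2}\le CN .
\]
By (I), for small $\kappa$ and large $N$, each SNR at $\theta_k$ exceeds its values at the two
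adjacent midpoints by a factor of at least $1/(C\kappa^2)$. The interval contains
$\kappa\sqrt N/\pi+O(1)$ angles $\theta_k$. This proves (II).

We turn to (III), for which the temperature is arbitrary. Go back to the variables $(u,\dot u)$, and
indicate the temperature by a subscript. Put $\chi_T=(i\Omega-\cL_T)^{-1}V'(r_1)$, so that
$\Gamma(T)=\sigma\mu_T(|\nabla_{\dot u}\chi_T|^2)$. This quantity is positive. Otherwise $\chi_T$
would be independent of $\dot u$, and its equation would force $V'(r_1)$ to be constant. Being odd,
$\chi_T$ has zero mean at every temperature. Since
$\cL_T=\cL_{T'}+\sigma(T-T')\Delta_{\dot u}$,
\[
\chi_T-\chi_{T'}=\sigma(T/T'-1)\,R_\Omega\Delta_p\chi_T ,
\]
where $R_\Omega$, $p$ and the norms that follow refer to $T'$. The Gaussian identity
$\sum_n\|(p_n-\partial_{p_n})\phi\|^2=N\|\phi\|^2+\|\nabla_p\phi\|^2$ implies
$\|\Delta_p\chi_T\|_-\le\sqrt N\|\nabla_p\chi_T\|$. For $T'=T_\pm=D_\pm/\sigma$,
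Eq.~\eqref{resolvent} thus gives
$\|\nabla_p(\chi_T-\chi_{T'})\|\le C\epsilon\sqrt N\|\nabla_p\chi_T\|$. When $\epsilon\sqrt N$ is
small it follows that
\begin{equation}
\sigma\mu_{T_\pm}(|\nabla_{\dot u}\chi_T|^2)\le(1+C\epsilon\sqrt N)\,\Gamma(T_\pm).
\label{compare}
\end{equation}

It remains to compare the measures. Write $1/T=\tau/T_++(1-\tau)/T_-$, with $0\le\tau\le1$. The
second derivative of the logarithm of the partition function with respect to $1/T$ is the variance of
$E$. It is at most $3NT^2/2$, because the Brascamp-Lieb inequality \cite{bl} bounds the variance of
each $V(r_n)$ by $T\mu(V'^2/V'')\le T\mu(rV')=T^2$. The Gibbs densities therefore obey, pointwise,
\[
\mu_T\le e^{CN\epsilon^2}\mu_{T_+}^{\tau}\mu_{T_-}^{1-\tau}
\le e^{CN\epsilon^2}\{\tau\mu_{T_+}+(1-\tau)\mu_{T_-}\}.
\]
Integrate this against $|\nabla_{\dot u}\chi_T|^2$ and use \eqref{compare} and \eqref{exact}. The
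result is \eqref{three}. A peak of prominence 1 dB thus requires
$d_{2j}/d_{2j-2}\ge1+1/(C\sqrt N)$, which gives the bound per octave.

For the total number we exclude both ends of the axis. If $T\le\sigma/(CN)$, Eqs.~\eqref{crude} and
\eqref{gamma0} show that $\Gamma$ differs from $\Gamma_0|_{T=0}$ by a relative amount $O(T/\sigma)$.
For large $T$ put $Q=\sum q_n$. From $\cL Q=\sum p_n$ and $(\cL+\sigma)\sum p_n=-cf$ we get
\[
ch=\sum_np_n+(i\Omega+\sigma)(Q-i\Omega R_\Omega Q).
\]
As $\mu(r_n^4)\le T$, we have $\|Q\|\le N^{3/2}T^{-1/4}$. For $T\ge C(N/\sigma)^4$,
Eq.~\eqref{resolvent} then gives $\Gamma=N\sigma[1+O(NT^{-1/4}/\sigma)]$: the chain moves rigidly
with its end. In each of these two ranges $\Gamma$ is constant to within one per cent, if $C$ is large
enough. By \eqref{exact}, the SNR cannot rise by 1 dB inside either range. All peaks but at most two
therefore lie in the $C\ln(2N/\sigma)$ octaves between them, and (III) is proved.

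The scope of these results is the weak signal limit \eqref{snr}. Statement (II) consists of finitely
many inequalities, so it persists at small nonzero $W$ and $A$, but we have not estimated how small
these must be. Our proofs do not cover the strongly driven switching regime simulated in
Ref.~\cite{mkr}. The upper bound (III) is proved for the kinetic energy only, while (I) and (II) hold
for both energies.

In conclusion, the number of stochastic resonances of the boundary driven $\beta$-FPU chain is
unbounded, and multiple peaks appear even for signals too weak to sustain coexisting states. Noise
stiffens the springs and carries the normal modes through the carrier frequency one after another, at
the intensities \eqref{positions}. On the other hand, the chain cannot distinguish temperatures whose
relative difference is much smaller than its own relative energy fluctuation, $N^{-1/2}$. The two
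bounds meet: the largest number of prominent peaks of $\SNR_K$ in an octave lies between $\sqrt N/C$
and $C\sqrt N$ for all large $N$.

\end{document}
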